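# Global regularity and long-term behavior in reaction-diffusion systems with cubic self- and cross-diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

In this article, two-species systems with cubic self- and cross-diffusion are analysed, with Aymard's augmented Gray-Scott model as the leading example. The boundedness of the densities was left open in his numerical study. In the plane, we prove that the problem is globally well posed for all non-negative data if and only if $d_{12}d_{21}\le 9d_{11}d_{22}$. In arbitrary dimension, global smooth solutions are obtained for an explicit range of coefficients, which reaches this threshold when both species have the same nonlinear coefficients. The bounds are uniform in time, depend on the data only through the mass, and yield a global attractor. As a complement, the existence of patterns is related to the spectrum of the domain.

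## 1. Introduction

Cross-diffusion models the motion of one species under the pressure of another. It has been widely used since the population model of Shigesada, Kawasaki and Teramoto (SKT) [20]. Such systems have no comparison principle, which makes their regularity difficult to establish.

For the SKT system, whose diffusion rates are affine in the densities, Bai, Guo and Zhou [5] recently obtained global bounded classical solutions in every dimension. Less is known for fully coupled superlinear rates. Entropy methods give weak solutions [9, 11]. The preprint [14] addresses bounded weak solutions for logistic reactions, which excludes autocatalysis. In planar domains, Le [16] obtained strong solutions and attractors when the eigenvalues of the diffusion matrix remain comparable, under growth conditions on the reaction.

Aymard [3, 4] added quadratic diffusion rates to the Gray-Scott model, derived an energy law, and computed steady patterns. His description of the long-term behavior assumes that the densities stay bounded, and Remark 2 of [4] leaves this open.

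In this article, we settle this question in the plane, for all positive linear and cross-diffusion coefficients. Below the threshold, the planar result overlaps with [16]. At the threshold, the eigenvalues are no longer comparable. Our main contribution is the result in arbitrary dimension. To our knowledge, it is the first large-data regularity theorem in every dimension for this fully coupled model with unequal linear rates.

Several ideas are borrowed. Functions with convex characteristic level sets come from the theory of invariant regions [10], and were applied to regularity by Wiegner [23]. The use of the weak Harnack inequality for systems follows Caffarelli [8]. Characteristic functions and negative moments near an axis appear in [5], and Bothe [6] proves rigidity of ancient solutions in a characteristic region of a Maxwell-Stefan system. For the present model, the characteristic curves can have inflection points. The new step is to cut the state space along an ellipse and to use a different family of curves on each side.

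Section 2 states the theorem and proves its planar part. Section 3 describes the characteristic curves, and Section 4 treats arbitrary dimension. Section 5 concerns steady states.

## 2. Long-term behavior

In a smooth bounded domain $\Omega\subset\mathbb R^n$, we consider
$$
\partial_t\phi_i=\Delta\mu_i+R_i(\phi),\qquad \partial_\nu\phi_i=0\ \text{ on }\partial\Omega,\qquad \phi(0)=\phi^0, \tag{1}
$$
with
$$
\mu_1=(d_1+d_{11}\phi_1^2+d_{12}\phi_2^2)\phi_1,\qquad \mu_2=(d_2+d_{22}\phi_2^2+d_{21}\phi_1^2)\phi_2 .
$$
Here $d_1,d_2,d_{12},d_{21}>0$ and $d_{11},d_{22}\ge0$. The reaction is smooth and satisfies, on $\mathcal Q=[0,\infty)^2$,
$$
R_1(0,\phi_2)\ge0,\quad R_2(\phi_1,0)\ge0,\quad R_1+R_2\le C-c(\phi_1+\phi_2),\quad |DR|\le C(1+|\phi|)^2 .
$$
Throughout, $c,C$ are positive constants, $D$ denotes derivatives in the densities, and $\nabla$ denotes derivatives in space. These assumptions hold for the Gray-Scott terms
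$$
R_1=-\phi_1\phi_2^2+F(1-\phi_1),\qquad R_2=\phi_1\phi_2^2-(F+k)\phi_2,\qquad F>0,\ k\ge0 .
$$
Let us set
$$
p=\frac{3d_{11}}{d_{21}}-1,\qquad q=\frac{3d_{22}}{d_{12}}-1,\qquad
\Psi(q)=\begin{cases}4q(2-q),&0<q\le\frac12,\\[2pt] \dfrac{2-q}{1-q},&\frac12<q<1,\\[6pt] +\infty,&q\ge1.\end{cases}
$$

**Theorem 1.** *Fix $\ell>\max(n,2)$, and assume one of the following conditions.*

- **(A)** *$n\le2$ and $d_{12}d_{21}\le9d_{11}d_{22}$.*
- **(B)** *$n$ is arbitrary and $p,q>0$. In addition, $p\le\Psi(q)$ if $d_1>d_2$, and $q\le\Psi(p)$ if $d_1<d_2$.*

*Then every non-negative $\phi^0\in W^{1,\ell}(\Omega)^2$ generates a unique global solution in $C([0,\infty);W^{1,\ell})$, non-negative and smooth for $t>0$. If $\|\phi^0\|_{L^1}\le m$, then for every $\tau>0$,*
$$
\sup_{t\ge\tau}\|\phi(t)\|_{C^2(\overline\Omega)}\le C(\tau,m). \tag{2}
$$
*The semiflow has a compact global attractor.*

*Conversely, suppose that $d_{12}d_{21}>9d_{11}d_{22}$, with $n$ arbitrary. Then there are positive data in $C^{2+1/2}(\overline\Omega)^2$, constant near $\partial\Omega$, for which (1) has no solution in $C^{2,1}(\overline\Omega\times[0,T])$, for any $T>0$.*

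**Remark 1.** Since $\Psi(q)>q$, condition (B) holds whenever $p=q>0$. Thus, if $d_{11}=d_{22}$ and $d_{12}=d_{21}$, the problem is globally well posed for $d_{12}<3d_{11}$ and ill posed for $d_{12}>3d_{11}$. This holds in every dimension and for all $d_1,d_2$. Condition (B) also holds whenever $2d_{21}\le3d_{11}$ and $2d_{12}\le3d_{22}$.

**Remark 2.** Rectangles reduce to periodic domains by even reflection, and the proofs apply there too. The cross-diffusion simulations of [4] have $d_{11}d_{22}=0$, so no theorem for all data is possible with those coefficients. Our counterexample uses large densities and says nothing against the particular runs of [4].

### 2.1. Normalization

Let $U=(u,v)=(\sqrt{d_{21}}\,\phi_1,\sqrt{d_{12}}\,\phi_2)$, $a=d_{11}/d_{21}$ and $b=d_{22}/d_{12}$. We rescale $\mu$ and $R$ likewise and keep their names. Then $U_t=\Delta\mu+R$, with $\mu=DP(U)$ and
$$
P=\tfrac12(d_1u^2+d_2v^2+u^2v^2)+\tfrac14(au^4+bv^4).
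$$
The diffusion matrix is
$$
A=D^2P=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix}+A_2,\qquad A_2=\begin{pmatrix}3au^2+v^2&2uv\\2uv&u^2+3bv^2\end{pmatrix},
$$
and
$$
\det A_2=3(\sqrt a\,u^2-\sqrt b\,v^2)^2+(3\sqrt{ab}+3)(3\sqrt{ab}-1)u^2v^2. \tag{3}
$$
Write $\rho=1+|U|$. If $9ab\ge1$, then $A\ge\min(d_1,d_2)$, so $\mu$ is a diffeomorphism of $\mathbb R^2$. Under (B) we have $9ab>1$, and both eigenvalues $\lambda_\pm$ of $A$ are comparable to $\rho^2$.

Assume (A) or (B). By Amann's theory [2], there is a unique maximal solution on an interval $[0,T_*)$. It is smooth for $t>0$, defines a local semiflow, and is global if its $W^{1,\ell}$ norm stays bounded. Testing with the negative parts gives non-negativity, and integration gives
$$
\|\phi(t)\|_{L^1}\le \|\phi^0\|_{L^1}e^{-ct}+C. \tag{4}
$$
The potentials solve
$$
\mu_t=A(U)(\Delta\mu+R),\qquad \partial_\nu\mu=0. \tag{5}
$$

It suffices to bound a space-time Hölder norm of $U$ on $\overline\Omega\times[\tau,T_*)$ in terms of $\tau$ and $m$. Indeed, Schauder estimates for linear parabolic systems [21], applied to (5), then give $T_*=\infty$ and (2). Together, (2) and (4) provide a compact absorbing set, hence the attractor [22, Chapter I]. The same linear theory shows that data as in the last part of Theorem 1 give solutions that are $C^{2,1}$ up to $t=0$.

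### 2.2. Loss of parabolicity

Suppose that $9ab<1$. By (3), there is a positive state $U_*$ with $\det A(U_*)<0$. Let $Z_\pm$ denote the components of a vector $Z$ along the positive and negative eigenvectors $e_\pm$ of $A(U_*)$. Choose $U^0$ close to $U_*$, such that
$$
\mu(U^0)=\mu(U_*)+g\,e_-,\qquad g\in C_c^{2+1/2}(\Omega)\setminus H^3(\Omega).
$$
A small, translated and localized multiple of $|x_1|^{5/2}$ is such a function $g$.

Assume that a $C^{2,1}$ solution exists, and reduce $T$ so that $A(U)$ stays close to $A(U_*)$. Let $Z$ be compactly supported in $\Omega\times[0,T)$, with $Z_t-A(U)\Delta Z=f$ and $Z_+(0)=0$. Multiplication by $\Delta Z_+e_+-\Delta Z_-e_-$ gives
$$
\|\Delta Z\|^2_{L^2(\Omega\times(0,T))}+\|\nabla Z_-(0)\|_{2}^2\le C\|f\|^2_{L^2(\Omega\times(0,T))}.
$$

Let $\chi$ be a cutoff and $\partial^h$ a spatial difference quotient. For $Z=\chi\,\partial^h\mu$, equation (5) shows that $f$ is bounded uniformly in $h$. Hence $\nabla^3\mu$ and $\nabla\mu_t$ are locally square integrable, up to $t=0$.

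For $Z=\chi\,\partial^h\partial_i\mu$, the source $f$ is therefore bounded in $L^2$. This gives $g\in H^3$, a contradiction. The last part of Theorem 1 is proved.

### 2.3. Energy dissipation

We now assume (A). As in [19], we estimate the time derivative. Since $a,b>0$, we have $1+|\mu|\asymp\rho^3$ and $1+P\asymp\rho^4$. We use the following consequence of the Gagliardo-Nirenberg inequality, valid in any dimension for $0<s,\varepsilon\le1$:
$$
\|g\|_2^2\le\varepsilon\|\nabla g\|_2^2+C_{\varepsilon,s}\Big(\int|g|^s\Big)^{2/s},\qquad C_{\varepsilon,1}\le C\varepsilon^{-n/2}. \tag{6}
$$
Each bound below holds after an arbitrarily short delay, with a constant depending on the delay and on $m$.

*Step 1.* The energy $E=\int P(U)$ obeys the law of [3]:
$$
E'+\|\nabla\mu\|_2^2=\int R\cdot\mu\le C(1+\|\mu\|_2^2).
$$
By (4) and (6) with $s=1/3$, we get $E'+\frac12\|\mu\|_{H^1}^2\le C$. Also $E^{3/2}\le C(1+\|\mu\|_2^2)$. Thus $E$ is bounded, and so are the integrals of $Y=1+\|\nabla\mu\|_2^2$ over time intervals of length at most one.

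*Step 2.* Let $y=\int U_t\cdot AU_t$. Then
$$
Y'=-2\int(U_t-R)\cdot AU_t\le-y+C\int\rho^8\le-y+CY^2 .
$$
The uniform Gronwall lemma [22, Chapter III] bounds $Y$, and then the integrals of $y$ over such intervals.

*Step 3.* We have $\|U_t\|_2^2\le Cy$, so $\|\mu\|_{H^2}^2\le C(1+y)$. Let $\mathcal L=\log(3+y)$ and $\bar\rho=\|\rho\|_\infty$. The Brezis-Gallouët inequality [7] gives $\bar\rho^{\,3}\le C\mathcal L^{1/2}$.

Moreover, $|U_t|\le C|\mu_t|$ and $\|\mu_t\|_2\le C\bar\rho\,y^{1/2}$. Using $\|g\|_4^2\le C\|g\|_2\|g\|_{H^1}$, we obtain
$$
\begin{aligned}
\tfrac12y'+\|\nabla\mu_t\|_2^2&=\int\mu_t\cdot DR\,U_t+\tfrac12\int U_t\cdot A_tU_t\\
&\le C\bar\rho^{\,3}y+C\bar\rho\,y^{1/2}\|\mu_t\|_4^2\\
&\le\|\nabla\mu_t\|_2^2+C\bar\rho^{\,4}(3+y)^2 .
\end{aligned}
$$
Since $\bar\rho^{\,4}\le C\mathcal L$, this yields $\mathcal L'\le C(3+y)\mathcal L$. The uniform Gronwall lemma now bounds $y$.

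Hence $U$ is bounded in $W^{1,\ell}$ and $U_t$ is bounded in $L^2$. Interpolation gives the required Hölder bound, which proves Theorem 1 under (A).

## 3. Characteristic curves

In this section and the next, we assume (B). After exchanging the species if necessary, $\delta=d_1-d_2\ge0$. Let
$$
\alpha=\delta+pu^2-qv^2,\qquad \Lambda=\sqrt{\alpha^2+16u^2v^2},\qquad S=pu^2+qv^2 .
$$
In $\mathcal Q$, the gap $\Lambda=\lambda_+-\lambda_-$ vanishes only at $O=(0,v_0)$, where $v_0=\sqrt{\delta/q}$. Elsewhere, the eigenvectors for $\lambda_+$ and $\lambda_-$ are
$$
e=(\cos\theta,\sin\theta),\qquad e^\perp=(-\sin\theta,\cos\theta),\qquad 2\theta=\arg(\alpha+4iuv)\in[0,\pi].
$$
Differentiation gives $D\theta=2\Lambda^{-2}\big(v(\delta-S),\,u(\delta+S)\big)$. The curvatures of the integral curves of $e^\perp$ and $e$ are therefore
$$
\begin{aligned}
\kappa_1&=e^\perp\cdot D\theta=2\Lambda^{-2}\big[(S-\delta)v\sin\theta+(S+\delta)u\cos\theta\big],\\
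\kappa_2&=e\cdot D\theta=2\Lambda^{-2}\big[(\delta-S)v\cos\theta+(S+\delta)u\sin\theta\big].
\end{aligned} \tag{7}
$$

### 3.1. Curvature

Set $\gamma=p$ if $q\ge1$, and $\gamma=pq/(2-q)$ if $q<1$. Then $\gamma\le p$ and $2\gamma/(p+\gamma)=\min(q,1)$. Define
$$
G=\{U\in\mathcal Q:\gamma u^2+qv^2<\delta\},\qquad \Gamma=\{U\in\mathcal Q:\gamma u^2+qv^2=\delta\}.
$$
The set $G$ is empty if $\delta=0$.

**Lemma 2.**

1. *$\kappa_1>0$ on $\mathcal Q\setminus(G\cup\{O\})$.*
2. *$\kappa_2/v$ extends to a continuous positive function on $G$.*
3. *$\gamma u\sin\theta<qv\cos\theta$ at the points of $\Gamma$ where $u,v>0$.*

*Proof.* Outside $G$ we have $S\ge\delta$. Moreover, $\cos\theta>0$ when $u>0$, while $S>\delta$ and $\sin\theta=1$ when $u=0$ and $v>v_0$. The first claim follows from (7).

In $G$ we have $\alpha>(p+\gamma)u^2$ and $\tan\theta=4uv/(\alpha+\Lambda)$. Thus
$$
\kappa_2=2\Lambda^{-2}v\cos\theta\;B,\qquad B=\delta-S+\frac{4u^2(\delta+S)}{\alpha+\Lambda}.
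$$
If $S<\delta$, then $B>0$. Otherwise $q<1$ and $u>0$, and we set
$$
M=\frac{\alpha+\Lambda}{4u^2},\qquad h=\frac{\alpha}{2u^2},\qquad h_0=\frac{p+\gamma}2=\frac p{2-q}.
$$
Then $M\ge h>h_0$ and $v^2=u^2M(M-h)$. Since $\delta+S=\alpha+2qv^2$ and $\delta-S=\alpha-2pu^2$,
$$
\frac{MB}{2u^2}=qM^2-pM+h\big(1+(1-q)M\big)>qM^2-h_0M+h_0 .
$$

If $q\le1/2$, the condition $p\le\Psi(q)$ reads $h_0\le4q$, and the last polynomial is non-negative. If $q>1/2$, the polynomial increases for $M\ge h_0$. Its value at $h_0$ is $h_0(1-(1-q)h_0)$, which is non-negative precisely when $p\le\Psi(q)$. This proves the second claim.

On $\Gamma$ we have $\alpha=(p+\gamma)u^2$. Hence $\tan\theta<2uv/\alpha=2v/((p+\gamma)u)$, which gives the third claim. ∎

### 3.2. Riemann invariants

*Outside $G$.* Follow $e^\perp$ from a point $U\ne O$. By Lemma 2(3), the curve does not enter $G$. For the curve starting at the end of $\Gamma$ on the $u$-axis, this follows by continuous dependence. By Lemma 2(1), $\theta$ increases along the curve. It therefore reaches the $v$-axis, at a height $z_1(U)\le v+u\cot\theta$.

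The curve cannot end at $O$. If it did, it would satisfy $v<v_0$, hence $\theta<\pi/4$ and $v_0-v\ge u$. But points close to $O$ with this property belong to $G$. So $z_1>v_0$ and the intersection is transversal. The flow thus defines $z_1$ as a smooth function near each point of $\mathcal Q\setminus(G\cup\{O\})$, with
$$
Dz_1=|Dz_1|\,e\ne0,\qquad D^2z_1(e^\perp,e^\perp)=|Dz_1|\,\kappa_1 .
$$

Setting $z_1(O)=v_0$ gives a continuous function on $\mathcal Q\setminus G$. For $\delta=0$, this follows from homogeneity. For $\delta>0$, the inequality $\alpha\le(p+\gamma)u^2$ gives $\theta\ge\pi/8$ near $O$, and the height bound applies.

*Inside $\overline G$, for $\delta>0$.* Here $\theta\le\pi/4$. Following $-e$, one stays in $\overline G$ and reaches the $v$-axis at a height $z_2(U)\in[v-u,v]$. This function is continuous on $\overline G$, with $z_2(O)=v_0$, and smooth away from $O$. It vanishes exactly on the $u$-axis, and
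$$
Dz_2=|Dz_2|\,e^\perp\ne0,\qquad D^2z_2(e,e)=-|Dz_2|\,\kappa_2 .
$$

*Gluing.* Move along $\Gamma$ away from $O$, in the direction $(qv,-\gamma u)$. Then $z_2$ strictly decreases from $v_0$ to $0$, and $z_1$ strictly increases by Lemma 2(3). Hence $z_1=\Phi(z_2)$ on $\Gamma$, with $\Phi$ continuous and strictly decreasing. The function
$$
\zeta=z_1\ \text{ on }\mathcal Q\setminus G,\qquad \zeta=\Phi(z_2)\ \text{ on } G
$$
is continuous on $\mathcal Q$, and $\zeta>v_0$ except at $O$.

**Lemma 3.** *Let $K\subset\mathcal Q$ be compact, with more than one point. There are a non-empty compact set $K_0\subset K\setminus\{O\}$, a neighborhood $\mathcal N$ of $K_0$, and a smooth function $z$ on $\mathcal N$ with the following properties. The vector $Dz$ is a non-zero eigenvector of $A$, $z=0$ on $K_0$, and $z<0$ on $(K\cap\mathcal N)\setminus K_0$. If $\mathbf t$ is a unit vector orthogonal to $Dz$, then either*

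- **(a)** *$D^2z(\mathbf t,\mathbf t)>0$ on $K_0$, or*
- **(b)** *$K_0=K\cap\{v=0\}$, and on $K\cap\mathcal N$ one has $-z\asymp v$ and $D^2z(\mathbf t,\mathbf t)\ge cv$.*

*Proof.* Let $\zeta_K=\max_K\zeta>v_0$.

Suppose first that this maximum is attained outside $G$. Let $K_0$ be the set of maximizers outside $G$, and let $z=z_1-\zeta_K$. If $U\in K\cap G$ is close to $K_0$, follow $e$ from $U$ to a nearby point $U'\in\Gamma$. Along this path $z_2$ is constant and $z_1$ increases, so
$$
z_1(U)<z_1(U')=\zeta(U)\le\zeta_K .
$$
Thus $z$ has the required sign, and (a) follows from Lemma 2(1).

Otherwise, the set $K_0$ of all maximizers lies in $G$. Let $l$ be the value of $z_2$ on $K_0$, and let $z=l-z_2$. If $l>0$, then (a) follows from Lemma 2(2).

If $l=0$, then $\zeta_K=\Phi(0)$. Since $z_1\ge\Phi(0)$ on the part of the $u$-axis outside $G$, the set $K$ does not meet that part. Lemma 2(2) then gives (b). ∎

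**Lemma 4.** *For large $|U|$, one has $z_1\asymp|U|$, $|Dz_1|\asymp1$, $|D^2z_1|\le C/|U|$ and $\kappa_1\ge c/|U|$.*

*Proof.* Let $\varphi$ be the polar angle and $s=1/|U|$. Since $p,q>0$, the angle
$$
\theta=\tfrac12\arg\big(\delta s^2+p\cos^2\varphi-q\sin^2\varphi+2i\sin2\varphi\big)
$$
is smooth on $[0,\pi/2]\times[0,s_0]$ for small $s_0$. It satisfies $|\theta-\varphi|<\pi/2$ there.

The level curves of $z_1$ solve $ds/d\varphi=s\tan(\theta-\varphi)$, and $s\equiv0$ is a solution. Smooth dependence on initial values gives $z_1=|U|H(\varphi,1/|U|)$, with $H$ smooth and positive up to $s=0$. This proves the first three estimates. By (7), $|U|\kappa_1$ is continuous in $(\varphi,s)$ and positive at $s=0$, which proves the last one. ∎

## 4. Regularity in arbitrary dimension

In this section we complete the proof under (B). Suppose that $D\eta$ is, at each state, either zero or an eigenvector of $A$ for $\lambda$, where $\lambda$ is one of $\lambda_\pm$. The chain rule gives
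$$
\partial_t\eta(U)-\operatorname{div}\big(\lambda\nabla\eta(U)\big)=-\sum_iD^2\eta(\partial_iU,A\,\partial_iU)+D\eta\cdot R. \tag{8}
$$
When $\eta$ is a function of a Riemann invariant $z$, we write $\xi_1$ for the component of a vector $\xi$ along $Dz$, and $\xi_2$ for the orthogonal component.

### 4.1. Bound on the densities

Let $w=(\zeta-z_0)_+$, with $z_0$ so large that Lemma 4 applies where $w>0$. Then $1+w\asymp\rho$. On $\{w>0\}$, Lemma 4 and Young's inequality give
$$
D^2z_1(\xi,A\xi)\ge\rho\,(c\xi_2^2-C\xi_1^2).
$$
Hence there is $\beta_0>2$ such that, for all $\beta\ge\beta_0$,
$$
D^2(w^\beta)(\xi,A\xi)\ge\beta w^{\beta-2}\big(c(\beta-1)\rho^2-Cw\rho\big)\xi_1^2\ge c\beta^2w^\beta(Dw\cdot\xi)^2 .
$$
With $g=w^{(\beta+2)/2}$, integration of (8) yields
$$
\frac d{dt}\int w^\beta+c\|\nabla g\|_2^2\le C\beta(1+\|g\|_2^2),
$$
where $c$ and $C$ do not depend on $\beta$.

We run the iteration of Alikakos [1]. Let
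$$
\beta_j=2+2^j(\beta_0-2),\qquad \sigma_j=2^j\beta_0,\qquad \chi=\min(t,1),\qquad y_j=\chi^{\sigma_j}\int w^{\beta_j}.
$$
Since $\sigma_j-1\ge\beta_j/2$, distinguishing the cases $\chi w^2\ge1$ and $\chi w^2<1$ gives
$$
\chi^{\sigma_j-1}w^{\beta_j}\le\chi^{\sigma_j}w^{\beta_j+2}+1 .
$$
Therefore, with $g=w^{(\beta_j+2)/2}$,
$$
y_j'+y_j+c\chi^{\sigma_j}\|\nabla g\|_2^2\le C\beta_j\big(1+\chi^{\sigma_j}\|g\|_2^2\big),\qquad y_j(0)=0 .
$$

For $j=0$, we use (4) and (6) with $s=2/(\beta_0+2)$, and obtain $y_0\le C(m)$. For $j\ge1$, we have $g=w^{\beta_{j-1}}$, and (6) with $s=1$ gives
$$
y_j'+y_j\le C\beta_j^{1+n/2}(1+y_{j-1}^2).
$$
The numbers $Y_j=1+\sup y_j$ thus satisfy $Y_j\le C^jY_{j-1}^2$, so $Y_j^{1/2^j}$ is bounded. Letting $j\to\infty$, we find
$$
\min(t,1)^{\beta_0}\,\|w(t)\|_\infty^{\beta_0-2}\le C(m),\qquad 0<t<T_*. \tag{9}
$$

### 4.2. Ancient solutions

**Theorem 5.** *Assume (B). Every bounded classical solution $U:\mathbb R^n\times(-\infty,0]\to\mathcal Q$ of $U_t=\Delta\mu(U)$ is constant.*

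We use three standard facts for $\partial_t-\operatorname{div}(\lambda\nabla\,\cdot\,)$, with $\lambda$ measurable and bounded between positive constants [17, Chapter VI]. Write $Q_r=B_r\times(-r^2,0)$.

- Bounded ancient solutions are constant, by the Hölder estimate.
- A continuous subsolution $Z\ge0$ satisfies $Z(0,0)\le C_s\|Z\|_{L^s(Q_1)}$ for every $s>0$.
- A continuous supersolution $W\ge0$ satisfies, for every $L\ge1$,
$$
r^{-n-2}\int_{t_0-3r^2}^{t_0-2r^2}\int_{B_{Lr}(x_0)}W\le C_L\,W(x_0,t_0). \tag{10}
$$

We also use Krylov's lower bound for Green functions [15], in the following rescaled form. Let $\pi(x,t)$ be smooth and bounded between positive constants, and let $\Sigma\subset Q_1$ be measurable. Let $\psi$ solve
$$
-\psi_t-\pi\Delta\psi=\mathbf 1_\Sigma\quad\text{in }B_{2L}\times(-3,0),
$$
with $\psi=0$ on the lateral boundary and at $t=0$. Then
$$
\psi\ge c|\Sigma|^\sigma\quad\text{on }B_L\times[-3,-2], \tag{11}
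$$
where $c,\sigma>0$ depend only on $n$, $L$ and the two bounds on $\pi$.

*Proof of Theorem 5.* Let $K$ be the closure of the range of $U$. Suppose that $K$ has more than one point.

*Step 1: large-scale limits.* Set $U_r(x,t)=U(rx,r^2t)$. Caccioppoli's inequality bounds $\nabla U_r$ in $L^2_{\rm loc}$, up to $t=0$. By the Aubin-Lions lemma, along a sequence $r_j\to\infty$, these functions converge in $L^2_{\rm loc}$ to a weak solution $V$. Their gradients converge weakly. We claim that it suffices to show that $V$ is constant.

Let $\mathcal E(r)$ be the mean square oscillation of a solution on $Q_r$. There are $\vartheta\in(0,1/4)$ and $\varepsilon_0>0$ such that, for solutions with values in $K$,
$$
\mathcal E(r)\le\varepsilon_0\ \Longrightarrow\ \mathcal E(\vartheta r)\le\mathcal E(r).
$$
This is the usual partial regularity argument [13]. If it failed, we could scale counterexamples to $r=1$, subtract their means, and divide by $\mathcal E(1)^{1/2}\to0$. By the same compactness, a subsequence would converge in $L^2(Q_{1/2})$ to a solution of $Z_t=A_*\Delta Z$, with $A_*$ constant and positive definite. Its oscillation on $Q_\vartheta$ is at most $C\vartheta^2$, which is a contradiction if $C\vartheta^2<1$.

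If $V$ is constant, then $\mathcal E(r_j)\to0$. For fixed $r$ and large $j$, iteration gives $\mathcal E(r)\le\vartheta^{-n-2}\mathcal E(r_j)$. Hence $U$ is constant, as claimed.

We shall also use the following observation. If a bounded function $W\ge0$ satisfies (10) for all $x_0,t_0,r,L$, and $\inf W=0$, then
$$
W(rx,r^2t)\to0\quad\text{in }L^1_{\rm loc}\text{ as }r\to\infty. \tag{12}
$$
Indeed, fix $(x_0,t_0)$ where $W$ is small. The translation by this point is negligible as $r\to\infty$. This proves convergence on each set $B_L\times(-3,-2)$, and then on its parabolic dilates, which cover $\{t<0\}$.

Now take $K_0$, $\mathcal N$ and $z$ from Lemma 3. After shrinking $\mathcal N$, the set $K\cap\mathcal N\cap\{z\ge-\varepsilon\}$ is compact in $\mathcal N$ for small $\varepsilon$. Functions on $K$ supported in this set are extended by zero.

*Step 2: case (a).* Let $w=(z+\varepsilon)_+$ and $\eta=w^3$. For small $\varepsilon$,
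$$
D^2\eta(\xi,A\xi)\ge cw\xi_1^2+w^2(c\xi_2^2-C\xi_1^2)\ge cw^2|\xi|^2 .
$$
By (8), the function $W=\varepsilon^3-\eta(U)\ge0$ satisfies
$$
W_t-\operatorname{div}(\lambda\nabla W)\ge c\,w(U)^2|\nabla U|^2,\qquad \inf W=0. \tag{13}
$$
By (12), its rescalings tend to zero in $L^2_{\rm loc}$, and so their gradients tend weakly to zero. Also, $\lambda(U_{r_j})$ converges strongly.

Testing (13) with a non-negative cutoff therefore gives $w(U_{r_j})\nabla U_{r_j}\to0$ in $L^2_{\rm loc}(\{t<0\})$. Since $w(U_{r_j})\to\varepsilon$, we obtain $\nabla V=0$. The equation then shows that $V$ is constant.

*Step 3: case (b).* We show that the second component of $V$ vanishes. Its first component is then a bounded ancient solution of a uniformly parabolic scalar equation, and so is constant.

We have $v_t=\Delta(\pi v)$, with $\pi=d_2+u^2+bv^2$. If $v$ vanishes somewhere, the strong maximum principle makes it vanish at all earlier times, and we are done. So assume that $v>0$. Since $\inf v=0$, it suffices by (12) to prove (10) for $v$. By scaling, we take $(x_0,t_0)=(0,0)$ and $r=1$.

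On $K\cap\mathcal N$, property (b) gives
$$
|z|\,D^2z(\xi,A\xi)\ge cv^2\xi_2^2-Cv|\xi_1\xi_2|-C\xi_1^2\ge-C'\xi_1^2 .
$$
Hence, for $\beta$ large,
$$
D^2(|z|^{-\beta})(\xi,A\xi)=\beta|z|^{-\beta-2}\big[(\beta+1)\lambda(Dz\cdot\xi)^2+|z|D^2z(\xi,A\xi)\big]\ge0 .
$$
By (8), the function $1+(|z|^{-\beta}-\varepsilon^{-\beta})_+$, evaluated at $U$, is a subsolution. It is comparable to $v^{-\beta}$, because $K_0=K\cap\{v=0\}$. Thus, for every $s>0$,
$$
v(0,0)^{-1}\le C_s\Big(\int_{Q_1}v^{-s}\Big)^{1/s}. \tag{14}
$$

We bound this negative moment by duality, in the spirit of Fabes and Stroock [12]. For $l>0$, let $\Sigma=Q_1\cap\{v<l\}$, and let $\psi$ be as in (11). Since $\partial_\nu\psi\le0$ on the lateral boundary,
$$
\frac d{dt}\int_{B_{2L}}v\psi\ge-\int_{B_{2L}} v\,\mathbf 1_\Sigma .
$$
Hence $\int v\psi\,dx\le l|Q_1|$ at every time. Let $I$ be the integral of $v$ over $B_L\times(-3,-2)$. By (11),
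$$
|Q_1\cap\{v<l\}|\le C(l/I)^{1/\sigma}.
$$
For $s=1/(2\sigma)$, this implies $\int_{Q_1}v^{-s}\le CI^{-s}$. Then (14) gives $I\le Cv(0,0)$, which is (10).

In both cases $V$ is constant. By Step 1, so is $U$, a contradiction. ∎

### 4.3. Bound on the gradients

We claim that smooth solutions on $[0,T]$, with $T\le1$ and $|U|\le M_0$, satisfy
$$
\sqrt t\,\|\nabla U(t)\|_\infty\le C(M_0).
$$
Otherwise, there are solutions $U_j$ for which the maximum $N_j$ of $\sqrt t\,|\nabla U_j|$ tends to infinity. Let it be attained at $(x_j,t_j)$, and set
$$
r_j=\sqrt{t_j}/N_j\to0,\qquad V_j(x,t)=U_j(x_j+r_jx,\ t_j+r_j^2t).
$$
Then $|\nabla V_j(0,0)|=1$, and $|\nabla V_j|\le\sqrt2$ for $-N_j^2/2\le t\le0$.

Average the equation against a spatial cutoff of radius $|t-t'|^{1/2}$. Since the flux is bounded and has zero normal component on the boundary, this gives
$$
|V_j(x,t)-V_j(x,t')|\le C|t-t'|^{1/2}\qquad\text{for }|t-t'|\le1 .
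$$
The coefficients of the rescaled equation (5) are therefore uniformly Hölder continuous, and its reaction term carries the factor $r_j^2$.

By the local Schauder estimates, a subsequence converges locally in $C^{2,1}$ to a bounded ancient solution $V$ of $V_t=\Delta\mu(V)$, with $|\nabla V(0,0)|=1$. Its domain is $\mathbb R^n$, or a half-space with the Neumann condition. In the latter case, even reflection gives a classical solution on $\mathbb R^n$. This contradicts Theorem 5 and proves the claim.

By (9), the claim bounds $\nabla U$ on $[\tau,T_*)$ in terms of $\tau$ and $m$. The same averaging gives the Hölder bound required in Section 2.1. Theorem 1 is proved. ∎

## 5. Steady states

In this section we return to the original variables and to the Gray-Scott reaction, with $4(F+k)^2<F$. The homogeneous steady states are $(1,0)$ and $\bar\phi^\pm$, where
$$
\bar\phi_1^\pm=\tfrac12\Big(1\pm\sqrt{1-4(F+k)^2/F}\Big),\qquad \bar\phi_2^\pm=(F+k)/\bar\phi_1^\pm .
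$$

### 5.1. Linear stability analysis

Let $0=\omega_0<\omega_1\le\cdots$ be the Neumann eigenvalues of $-\Delta$. Around a homogeneous state, the $j$-th mode evolves with the matrix $DR-\omega_j\mathbb D$, where
$$
\mathbb D=D\mu=\begin{pmatrix}d_1+3d_{11}\phi_1^2+d_{12}\phi_2^2&2d_{12}\phi_1\phi_2\\2d_{21}\phi_1\phi_2&d_2+3d_{22}\phi_2^2+d_{21}\phi_1^2\end{pmatrix}.
$$

**Remark 3.** The matrix in Section 3.1 of [4] places the cross-diffusion terms differently. Its determinant is always positive, which hides the threshold of Theorem 1. For $d_{11}=d_{22}=0$ and $d_{12}=d_{21}$, the correct determinant at $\bar\phi^\pm$ is
$$
d_1d_2+d_{12}(d_1\phi_1^2+d_2\phi_2^2)-3d_{12}^2(F+k)^2 .
$$
It is negative for large $d_{12}$. Strong cross-diffusion alone therefore destabilizes all sufficiently short waves, even if $d_1=d_2$.

### 5.2. Geometrical effects

A link between patterns and the Laplace spectrum is suggested in [4]. The classical degree method of Lou and Ni [18] gives one.

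**Proposition 6.** *Assume $d_{12}d_{21}\le9d_{11}d_{22}$, with $n$ arbitrary. Suppose that $\det(DR-\omega_j\mathbb D)$ is non-zero at $\bar\phi^\pm$ for all $j\ge1$, and let $N_\pm$ count the indices $j\ge1$ for which it is negative. If $N_++N_-$ is odd, there is a non-constant non-negative steady state.*

*Proof.* Take $\mu$ as the unknown, and consider $-s\Delta\mu=R$ with Neumann conditions, for $s\ge1$.

At a negative minimum of $\mu_1$ we would have $R_1>0$, contrary to the maximum principle. Thus $\phi_1\ge0$, and the same argument then gives $\phi_2\ge0$. At a maximum of $\mu_1+\mu_2$ we have $R_1+R_2\ge0$, hence $\phi_1+\phi_2\le1$. Solutions are therefore bounded independently of $s$.

It follows that the degree of $\mu\mapsto\mu-(1-\Delta)^{-1}(\mu+R/s)$, on a large ball of $C(\overline\Omega)^2$, does not depend on $s$. The index of a non-degenerate constant solution is
$$
\prod_{j\ge0}\operatorname{sign}\det(DR-s\omega_j\mathbb D).
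$$
It equals $1$ at $(1,0)$. At $\bar\phi^\pm$, the factor $j=0$ is the sign of $(F+k)(\phi_2^2-F)$, namely $\mp1$.

The reaction is Lipschitz in $\mu$ on bounded sets. Testing with $\mu$ minus its mean and using Poincaré's inequality shows that all solutions are constant when $s\omega_1$ is large. The degree is thus $1+1-1=1$.

If all solutions were constant for $s=1$, we would get $1+(-1)^{N_-}-(-1)^{N_+}=1$. Then $N_++N_-$ would be even. ∎

## 6. Conclusion

In this article, the boundedness hypothesis of [4] has been examined for all non-negative data. In the plane, it holds when the energy is convex, threshold included, and the problem is ill posed otherwise. In every dimension, condition (B) gives global smooth solutions, bounds that depend only on the mass, and a global attractor. For equal nonlinear coefficients, only the threshold value itself remains undecided when $n\ge3$.

Some questions remain for future work. For $n\ge3$, we do not know whether singularities can form in the part of the convex range not covered by (B). Proposition 6 gives no information on stability, and it does not apply when $(1,0)$ is the only homogeneous state, as in the pattern computations of [4].
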